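\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Streamlines of Infinity-Harmonic Potentials\\ by Convexity and Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small \textsc{Abstract:} \textsf{Lindgren and Lindqvist proved that the
ascending streamlines of the $\infty$-harmonic potential of a planar convex
ring are unique, and that the descending ones typically bifurcate. We give
short proofs of their theorems. Uniqueness holds because the distance between
two streamlines, measured at equal heights, cannot grow. Bifurcation comes from
comparison with cones. Both arguments work in every dimension.}

\bigskip
\textsf{AMS Classification 2020}: 35J60, 35J70, 49N60, 34A12.}

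\section{Introduction}

For a smooth solution of the $\infty$-Laplace Equation
$$
\Delta_\infty u\,\equiv\,\sum_{i,j}\frac{\partial u}{\partial x_i}
\frac{\partial u}{\partial x_j}\frac{\partial^2u}{\partial x_i\partial x_j}\,=\,0
$$
the gradient flow is uniquely solvable in both directions, and the \emph{speed}
$|\nabla u|$ stays constant along each trajectory. Viscosity solutions behave
differently. E.~Lindgren and P.~Lindqvist \cite{LL1} discovered that in a planar
convex ring the flow is unique upwards, but as a rule not downwards. Our purpose
is to give elementary proofs of their five theorems, which keep their original
numbers below. All but Theorem~\ref{Cl} are proved in $\mathbb R^n$, $n\geq2$.

\paragraph{Notation.} Let $\Omega\subset\mathbb R^n$ be a bounded convex domain
and $K\subset\Omega$ a non-empty compact convex set, possibly a point. Put
$\Gamma=\partial K$ and $G=\Omega\setminus K$. The \emph{potential}
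$u\in C(\overline G)$ is the viscosity solution of
$$
\Delta_\infty u=0\ \text{ in } G,\qquad u=0\ \text{ on }\partial\Omega,\qquad
u=1\ \text{ on }\Gamma .
$$
We extend it by $1$ in $K$ and by $0$ outside $\Omega$, and write
$$
\Sigma_s=\{x\in\overline G\,|\ u(x)=s\},\qquad d(x)=\dist(x,K),\qquad
\delta=\dist(K,\partial\Omega).
$$

\paragraph{Some properties.} Three known facts are taken for granted. All of
them are also part of the background in \cite{LL1}.
\begin{itemize}
\item \emph{Comparison} (\cite{J}, \cite{CEG}). We have $0<u<1$ in $G$. Let
$D\subset G$ be open, and let $\varphi$ be an affine function or a cone
$a+b|x-x_0|$ with $x_0\notin D$. If $u\leq\varphi$ on $\partial D$, then
$u\leq\varphi$ in $D$; likewise for $\geq$.
\item \emph{Convexity.} The sets $\{u>c\}$, $0\leq c<1$, are convex. This is
inherited from the $p$-harmonic potentials (Lewis \cite{L}) as $p\to\infty$; see
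also \cite{Ja} and \cite[Section 3]{PZZ}.
\item \emph{Regularity.} $u\in C^1(G)$. See \cite{S} for $n=2$ and
\cite[Theorem 1.1]{PZZ} for all $n$.
\end{itemize}
They imply that $\nabla u\neq0$ in $G$ (Lemma~\ref{lower}).

\paragraph{Streamlines.} The ascending gradient flow is
\begin{equation}\label{time}
\frac{dx}{dt}=\nabla u(x(t)),\quad t>t_0,\qquad x(t_0)=x_0\in G\cup\partial\Omega,
\end{equation}
where $x(t)$ is continuous at $t_0$ and lies in $G$ for $t>t_0$. Since $u$
increases strictly along a solution, we can use the \emph{height} $\tau=u(x(t))$
as the parameter. The equation becomes
\begin{equation}\label{height}
\frac{d\gamma}{d\tau}=\frac{\nabla u(\gamma)}{|\nabla u(\gamma)|^2},\qquad
u(\gamma(\tau))=\tau .
\end{equation}
A \emph{streamline} starting at $x\in G\cup\partial\Omega$ is a continuous curve
with $\gamma(u(x))=x$ which obeys \eqref{height} in $G$ for $\tau>u(x)$. Nothing
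is required of the gradient at a starting point on $\partial\Omega$. We let the
curve wait for its turn, setting $\gamma(\tau)=x$ for $0\leq\tau\leq u(x)$.

\begin{thm}[Ascending uniqueness]\label{unique}
Exactly one streamline $\gamma_x$ starts at each $x\in G\cup\partial\Omega$. It
ends at a point $\gamma_x(1)\in\Gamma$, and
\begin{equation}\label{contraction}
|\gamma_x(\tau)-\gamma_y(\tau)|\,\leq\,|x-y|,\qquad 0\leq\tau\leq1 .
\end{equation}
In particular, a solution of \eqref{time} is unique and reaches $\Gamma$ in
finite time.
\end{thm}

For $n\geq3$ the uniqueness was left open by Peng, Zhang and Zhou; see the
comment after Corollary 1.2 in \cite{PZZ}.

Two streamlines that cross some level at different points may later meet in
$G$, and then they stay together. As in \cite{LL1}, the first common point is
called a \emph{Cl-point}. The descending flow has two solutions issuing from it.
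By the Picard--Lindel\"of Theorem, \emph{$\nabla u$ is not Lipschitz continuous
in any neighborhood of a Cl-point}.

\begin{thm}\label{Cl}
Let $n=2$ and $\xi_0\in\partial\Omega$. Suppose that
$$
\limsup_{x\to\xi_0}|\nabla u(x)|\,=\,\alpha\,<\,\beta\,\leq\,
\liminf_{x\to\xi}|\nabla u(x)|\qquad\text{for all }\xi\in\Gamma .
$$
Then all streamlines starting in some neighborhood of $\xi_0$ pass through one
and the same point of $G$.
\end{thm}

By a \emph{corner} we mean a point of $\partial\Omega$ with more than one
supporting hyperplane. In the plane, this says that the interior angle is less
than $\pi$.

\begin{thm}\label{corner}
A streamline starting at a corner has a Cl-point. Hence
$u\notin C^{1,1}_{loc}(G)$ when $\Omega$ has a corner.
\end{thm}

\begin{thm}\label{single}
Let $\Gamma$ be a point. Every streamline not contained in the closed ball with
center $\Gamma$ and radius $\delta$ has a Cl-point. Hence Cl-points exist and
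$u\notin C^{1,1}_{loc}(G)$, unless $\Omega$ is a ball centered at $\Gamma$.
\end{thm}

The \emph{High Ridge} $H$ is the set of centers of the largest balls in
$\Omega$. It is convex and has no interior. If these balls cover $\Omega$, the
domain is a \emph{stadium}.

\begin{thm}\label{ridge}
Let $\Gamma\subset H$. Then Cl-points exist and $u\notin C^{1,1}_{loc}(G)$,
unless $\Omega$ is a stadium and $\Gamma=H$.
\end{thm}

The proofs in \cite{LL1} rest on the flux inequality
$$
\oint_{\partial D}|\nabla u|^{p-2}\langle\nabla u,\mathbf n\rangle\,ds\leq0,
\qquad p\geq2,
$$
applied to plane regions bounded by streamlines and level curves. It is derived
from the $p$-superharmonicity of $u$ and the H\"older continuity of $\nabla u$,
by infimal convolution, mollification and Alexandroff's Theorem. The
applications also call on \cite{MPS} at a corner and on \cite{SWY} at an isolated
singularity. The later papers \cite{LL2} and \cite{PZZ} study the streamlines
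through $p$-harmonic approximation and refer to \cite{LL1} for uniqueness.

We need none of these tools. Estimate \eqref{contraction} takes one
differentiation. For the bifurcation we show that each point $b\in G$ is reached
from $\partial\Omega$ by a streamline that is nowhere slower than at $b$. Thus a
streamline cannot gain speed without being joined by another one.

Both devices have a history. The first is the contraction property of Moreau's
sweeping process \cite{M}; for steepest descent curves of quasiconvex functions
see \cite{LMV} and \cite{DDL}. The second is Crandall's construction of gradient
curves \cite[Proposition 6.2]{C}, of which Brustad \cite{B} gives a $C^1$ version.
Our contribution is to observe that together they replace the flux inequality,
and to derive the required boundary estimates directly. Both are proved below in
the form we need.

\section{Preliminaries}

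Convexity gives the inequality
\begin{equation}\label{convex}
\boxed{\ \langle\nabla u(x),z-x\rangle\,\geq\,0\qquad\text{when }x\in G
\text{ and }u(z)\geq u(x).\ }
\end{equation}
Indeed, $u\geq u(x)$ on the whole segment from $x$ to $z$.

Comparison with cones gives the following form of the increasing slope estimate,
cf.\ \cite{CEG} and \cite{C}.

\begin{lemma}\label{cones}
Let $x\in G$ and $0\leq s\leq1$, $s\neq u(x)$. Let $y$ be a point of $\Sigma_s$
nearest to $x$. Then
$$
|\nabla u(x)|\,\leq\,\frac{|u(x)-s|}{|x-y|}\,\leq\,|\nabla u(y)|,
$$
and $\nabla u(y)$ is a positive multiple of $(u(x)-s)(x-y)$. The assertions about
$\nabla u(y)$ are made only for $0<s<1$.
\end{lemma}

\begin{proof}
Let $m$ be the quotient in the middle, and suppose that $s<u(x)$. The open ball
$B=B(x,|x-y|)$ misses $\Sigma_s$, so $u>s$ in $B$. The inequality
$$
u(z)\,\geq\,u(x)-m|z-x|
$$
holds on $\partial B$, on $K$ and at $x$. By comparison it holds in $\overline B$,
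with equality at $x$ and at $y$. Differentiation at $x$ yields
$|\nabla u(x)|\leq m$, and differentiation at $y$ along the radius yields
$|\nabla u(y)|\geq m$. As $y$ minimizes $u$ in $\overline B$, the vector
$\nabla u(y)$ points to the center. If $s>u(x)$, argue in the same way with $1-u$,
the exterior of $\Omega$ taking the place of $K$.
\end{proof}

\section{Estimates for the Gradient}

Put $\rho(s)=\max\{d(y)\,|\ y\in\overline\Omega,\ u(y)\geq s\}$. The affine
barrier in the next proof is the one in \cite[Lemma 8]{LL1}, cut off at the level
$s$.

\begin{lemma}\label{lower}
If $x\in G$ and $0\leq s<u(x)$, then
$$
|\nabla u(x)|\,\geq\,\frac{u(x)-s}{\rho(s)}.\qquad\text{In particular,}\quad
|\nabla u(x)|\,\geq\,\frac{u(x)}{\diam\Omega}\,>\,0 .
$$
\end{lemma}

\begin{proof}
Let $c=u(x)$. The open convex set $\{u>c\}$ contains $K$ and lies in a half-space
$\{y\,|\,\langle y-x,\nu\rangle<0\}$, $|\nu|=1$. Hence
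$\langle y-x,\nu\rangle\leq d(y)$ for all $y$. It follows that
$$
u(y)\,\leq\,c-\frac{c-s}{\rho(s)}\,\langle y-x,\nu\rangle
$$
on the boundary of $D=\{y\,|\ u(y)>s,\ \langle y-x,\nu\rangle>0\}\subset G$:
on the hyperplane $u\leq c$, and where $u=s$ the right-hand side is at least $s$.
By comparison the inequality holds in $D$. Now differentiate at $x$ in the
direction $\nu$.
\end{proof}

This is all that Theorem~\ref{unique} requires. The two remaining estimates are
substitutes for the results of \cite{MPS} and \cite{SWY} used in \cite{LL1}.

\begin{lemma}\label{zero}
If $\xi$ is a corner, then $\nabla u(x)\to0$ as $x\to\xi$, $x\in G$.
\end{lemma}

\begin{proof}
Let $e_1\neq e_2$ be inner unit normals of supporting hyperplanes at $\xi$. With
$\kappa=|e_1+e_2|/2<1$ we have
$$
\dist(y,\partial\Omega)\,\leq\,\min_i\,\langle y-\xi,e_i\rangle\,\leq\,
\kappa|y-\xi|,\qquad y\in\Omega .
$$
Let $\alpha=\limsup_{x\to\xi}|\nabla u(x)|$, and let $y_s$ be a point of
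$\Sigma_s$ nearest to $\xi$, so that $y_s\to\xi$ as $s\to0$. Letting $x\to\xi$ in
Lemma~\ref{cones} we get $\alpha\leq s/|y_s-\xi|<\infty$. On the other hand,
integration along a shortest segment from $\partial\Omega$ to $y_s$ gives
$s\leq(\alpha+o(1))\,\kappa|y_s-\xi|$ as $s\to0$. Thus $\alpha\leq\kappa\alpha$,
and $\alpha=0$.
\end{proof}

\begin{prop}\label{top}
If $\Gamma$ is a point or $\Gamma\subset H$, then
$\displaystyle\liminf_{d(x)\to0+}|\nabla u(x)|\geq1/\delta$.
\end{prop}

\begin{proof}
Scale so that $\delta=1$. Then every point of $K$ has distance $1$ to
$\partial\Omega$. Lemma~\ref{cones} with $s=1$ is an inequality of the Harnack
type in \cite{LM}:
\begin{equation}\label{harnack}
|\nabla\log(1-u)|\,\leq\,1/d\qquad\text{in }G .
\end{equation}
We shall integrate it along a logarithmic spiral.

Let $0<r=d(x)<1$ and write $x=\xi+r\nu$ with $\xi\in K$, $|\nu|=1$. The vectors
$v$ with $d(\xi+v)=|v|$ form a convex cone $N$, the normal cone of $K$ at $\xi$.
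It contains $\nu$ and every unit vector $e$ with $\xi+e\in\partial\Omega$. Some
such $e$ is joined to $\nu$ by a great circle arc in $N$ of length at most $\pi$.
Indeed, if $K$ is a point, then $N=\mathbb R^n$. If $K\subset H$, the ball
$B(\xi,1)$ touches $\partial\Omega$ at two points at least, since otherwise it
could be shifted and enlarged; so we can take $e\neq-\nu$.

Let $\omega(\lambda)$, $0\leq\lambda\leq1$, run through this arc from $e$ to $\nu$
at a constant rate. The spiral $z(\lambda)=\xi+r^\lambda\omega(\lambda)$ goes in
$G$ from $\partial\Omega$ to $x$. On it $d(z)=r^\lambda$ and
$|z'|\leq r^\lambda\sqrt{\log^2r+\pi^2}$. By \eqref{harnack},
$$
\log(1-u(x))\,\geq\,-\sqrt{\log^2r+\pi^2}\,\geq\,\log r-\frac{\pi^2}{2|\log r|}.
$$
Hence $\liminf(1-u(x))/d(x)\geq1$ as $d(x)\to0+$.

Finally, for $0<s<1$ choose $y_s$ with $u(y_s)\geq s$ and $d(y_s)=\rho(s)$. By
Lemma~\ref{lower},
$$
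\liminf_{d(x)\to0+}|\nabla u(x)|\,\geq\,\frac{1-s}{\rho(s)}\,\geq\,
\frac{1-u(y_s)}{d(y_s)} .
$$
Let $s\to1$. Then $d(y_s)\to0$, and the claim follows.
\end{proof}

\section{Proofs of the Theorems}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $\gamma$ and $\sigma$ be any streamlines, starting at $x$ and $y$. At a height
$\tau\neq u(x)$, either $\gamma'=0$, or $\gamma'$ is a positive multiple of
$\nabla u(\gamma)$ and $u(\gamma)=\tau\leq u(\sigma)$. In both cases
$\langle\gamma',\sigma-\gamma\rangle\geq0$, by \eqref{convex}. The same is true
with the curves interchanged, and so
$$
\boxed{\ \frac{d}{d\tau}|\gamma-\sigma|^2\,=\,
-2\langle\gamma',\sigma-\gamma\rangle-2\langle\sigma',\gamma-\sigma\rangle
\,\leq\,0\ }
$$
except possibly at the two starting heights. By continuity
$|\gamma-\sigma|\leq|x-y|$ as long as both curves are defined. This is
\eqref{contraction}, and $x=y$ gives the uniqueness.

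For $x\in G$, Peano's Theorem provides a solution of \eqref{height}. It continues
for all $\tau<1$, because the sets $\{u(x)\leq u\leq c\}$, $c<1$, are compact in
$G$. Lemma~\ref{lower} gives $|\gamma'|\leq\diam\Omega/\tau$, so the limit
$\gamma(1)\in\Gamma$ exists. For $x\in\partial\Omega$, take $x_k\in G$ with
$x_k\to x$. By \eqref{contraction} the curves $\gamma_{x_k}$ converge uniformly.
The limit starts at $x$ and satisfies \eqref{height}, as the integrated equation
shows.

A solution of \eqref{time} runs along $\gamma_{x_0}$ and is at the height $\tau$
at the time
$$
t=t_0+\int_{u(x_0)}^{\tau}|\nabla u(\gamma_{x_0}(s))|^{-2}\,ds .
$$
Hence it is unique. The integrand is bounded near $s=1$, so the arrival time at
$\Gamma$ is finite.
\end{proof}

We turn to the bifurcation.

\begin{lemma}[Fast streamlines]\label{fast}
Through each $b\in G$ passes a streamline $\sigma$, starting on $\partial\Omega$,
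such that $|\nabla u(\sigma(\tau))|\geq|\nabla u(b)|$ for $0<\tau\leq u(b)$.
\end{lemma}

\begin{proof}
Put $c=u(b)$, $m=|\nabla u(b)|$ and $h=c/j$, where $j$ is a large integer.
Beginning with $x_j=b$, let $x_{k-1}$ be a point of $\Sigma_{(k-1)h}$ nearest to
$x_k$, for $k=j,\dots,1$. By Lemma~\ref{cones},
\begin{equation}\label{chain}
m\,\leq\,|\nabla u(x_k)|\,\leq\,\frac{h}{|x_k-x_{k-1}|}\,\leq\,|\nabla u(x_{k-1})|,
\end{equation}
the last inequality being omitted for $k=1$. The piecewise linear curves
$\sigma_j$ with $\sigma_j(kh)=x_k$ therefore have Lipschitz constant $1/m$. A
subsequence converges uniformly on $[0,c]$ to a curve $\sigma$ with $\sigma(c)=b$,
$u(\sigma(\tau))=\tau$, and $|\nabla u(\sigma)|\geq m$ for $\tau>0$.

On the $k$th segment, $k\geq2$, the vector $\sigma_j'$ has the direction of
$\nabla u(x_{k-1})$ by Lemma~\ref{cones}. Its length lies between
$1/|\nabla u(x_{k-1})|$ and $1/|\nabla u(x_k)|$ by \eqref{chain}. Since $\nabla u$
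is continuous, $\sigma_j'\to\nabla u(\sigma)/|\nabla u(\sigma)|^2$ locally
uniformly in $(0,c]$ along the subsequence. Thus $\sigma$ solves \eqref{height}.
Continue it by $\gamma_b$.
\end{proof}

\begin{cor}\label{meet}
Let a streamline $\gamma$ pass through $a\in\Sigma_s$ and $b\in\Sigma_c$, where
$0<s<c<1$, and suppose that $|\nabla u(a)|<|\nabla u(b)|$. Then $\gamma$ has a
Cl-point between $a$ and $b$ (possibly $b$ itself).
\end{cor}

\begin{proof}
The fast streamline through $b$ cannot pass through $a$.
\end{proof}

In the plane, the fast streamlines also trap their neighbors. This gives a new
proof of \cite[Corollary 14]{LL1}.

\begin{lemma}\label{trap}
If $n=2$ in Corollary~\ref{meet}, then every streamline that crosses $\Sigma_s$
close enough to $a$ passes through $b$.
\end{lemma}

\begin{proof}
Use polar coordinates about a point of $K$. For $0<\tau<1$ the curve $\Sigma_\tau$
bounds the convex set $\{u>\tau\}$, and so it is parametrized by the polar angle.
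Along a streamline we let $\theta(\tau)$, $s\leq\tau\leq c$, denote a continuous
branch of this angle. If two such functions agree at one height, they agree from
then on, by Theorem~\ref{unique}. Hence
\begin{equation}\label{order}
\theta_1(s)\leq\theta_2(s)\quad\Longrightarrow\quad\theta_1(c)\leq\theta_2(c).
\end{equation}

Let $\theta_0$ belong to $\gamma$. Fix $m$ with $|\nabla u(a)|<m<|\nabla u(b)|$,
and $\eta>0$ such that $|\nabla u|<m$ on the arc $A\subset\Sigma_s$ where
$|\theta-\theta_0(s)|\leq\eta$. For small $\varepsilon>0$, the speed exceeds $m$
at the two points of $\Sigma_c$ with angles $\theta_0(c)\pm\varepsilon$. The fast
streamlines through these points miss $A$. Let $\theta_\pm$ be their angles, with
$\theta_\pm(c)=\theta_0(c)\pm\varepsilon$. By \eqref{order},
$\theta_-(s)<\theta_0(s)<\theta_+(s)$, and therefore
$$
\theta_-(s)<\theta_0(s)-\eta,\qquad\theta_0(s)+\eta<\theta_+(s).
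$$
By \eqref{order} again, every streamline through $A$ has
$|\theta(c)-\theta_0(c)|\leq\varepsilon$. Since $\varepsilon$ is arbitrarily
small, it passes through $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cl}]
The streamline $\gamma=\gamma_{\xi_0}$ runs from $\xi_0$ to $\Gamma$. As
$\alpha<\beta$, there are $0<s<c<1$ with
$|\nabla u(\gamma(s))|<|\nabla u(\gamma(c))|$. If $x$ is near $\xi_0$, then
$u(x)<s$, and $|\gamma_x(s)-\gamma(s)|\leq|x-\xi_0|$ by \eqref{contraction}.
Lemma~\ref{trap} gives $\gamma_x(c)=\gamma(c)\in G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{corner}]
The speed is positive along the streamline and tends to $0$ at the corner, by
Lemma~\ref{zero}. Apply Corollary~\ref{meet}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{single} and \ref{ridge}]
Suppose that a streamline has a point $a$ with $d(a)>\delta$. We may take
$a\in G$. By Lemma~\ref{cones} with $s=1$,
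$$
|\nabla u(a)|\,\leq\,\frac{1-u(a)}{d(a)}\,<\,\frac1\delta .
$$
By Proposition~\ref{top} the streamline is faster near $\Gamma$ than at $a$. By
Corollary~\ref{meet} it has a Cl-point.

The open set $\Omega$ contains $\{d<\delta\}$, and it contains a point with
$d>\delta$ unless $\Omega=\{d<\delta\}$. In this exceptional case $\Omega$ is a
ball centered at $\Gamma$, if $\Gamma$ is a point. If instead $\Gamma\subset H$,
note that $\dist(x,\partial\Omega)\leq\delta-d(x)<\delta$ for $x\in G$, as one sees
by moving straight away from $K$. Hence $H=K=\Gamma$, and $\Omega$ is a stadium.
\end{proof}

\paragraph{Epilogue.} The polygons in Lemma~\ref{fast} can just as well be built
upwards from $b$. By Theorem~\ref{unique} their limit is $\gamma_b$, so the speed
on $\gamma_b$ never falls below $|\nabla u(b)|$. Since $b$ is arbitrary, the speed
is non-decreasing along every streamline. In the plane this is Theorem 1 of
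\cite{LL2}, proved there by $p$-harmonic approximation.

\begin{thebibliography}{LMV}
{\small
\bibitem[B]{B} K. K. Brustad. {\it Infinity-harmonic functions in the plane:
Regularity by injectivity}, Preprint 2026, arXiv:2606.08257.

\bibitem[C]{C} M. G. Crandall. {\it A visit with the $\infty$-Laplace equation},
Lecture Notes in Mathematics \textbf{1927}, Springer 2008, pp. 75--122.

\bibitem[CEG]{CEG} M. G. Crandall, L. C. Evans, R. F. Gariepy. {\it Optimal
Lipschitz extensions and the infinity Laplacian}, Calculus of Variations and
Partial Differential Equations \textbf{13}, 2001, pp. 123--139.

\bibitem[DDL]{DDL} A. Daniilidis, D. Drusvyatskiy, A. S. Lewis. {\it Orbits of
geometric descent}, arXiv:1312.0695.

\bibitem[Ja]{Ja} U. Janfalk. {\it Behaviour in the limit, as $p\to\infty$, of
minimizers of functionals involving $p$-Dirichlet integrals}, SIAM Journal on
Mathematical Analysis \textbf{27}, 1996, pp. 341--360.

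\bibitem[J]{J} R. Jensen. {\it Uniqueness of Lipschitz extensions: minimizing the
sup norm of the gradient}, Archive for Rational Mechanics and Analysis
\textbf{123}, 1993, pp. 51--74.

\bibitem[L]{L} J. Lewis. {\it Capacitary functions in convex rings}, Archive for
Rational Mechanics and Analysis \textbf{66}, 1977, pp. 201--224.

\bibitem[LL1]{LL1} E. Lindgren, P. Lindqvist. {\it Infinity-harmonic potentials
and their streamlines}, Discrete and Continuous Dynamical Systems \textbf{39},
2019; arXiv:1809.08130.

\bibitem[LL2]{LL2} E. Lindgren, P. Lindqvist. {\it The gradient flow of
infinity-harmonic potentials}, Advances in Mathematics \textbf{378}, 2021;
arXiv:2006.15328.

\bibitem[LM]{LM} P. Lindqvist, J. Manfredi. {\it The Harnack inequality for
$\infty$-harmonic functions}, Electronic Journal of Differential Equations 1995,
no. 4.

\bibitem[LMV]{LMV} M. Longinetti, P. Manselli, A. Venturi. {\it On steepest
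descent curves for quasi convex families in $\mathbb R^n$}, arXiv:1303.3721.

\bibitem[MPS]{MPS} J. Manfredi, A. Petrosyan, H. Shahgholian. {\it A free boundary
problem for $\infty$-Laplace equation}, Calculus of Variations and Partial
Differential Equations \textbf{14}, 2002, pp. 359--384.

\bibitem[M]{M} J. J. Moreau. {\it Evolution problem associated with a moving
convex set in a Hilbert space}, Journal of Differential Equations \textbf{26},
1977, pp. 347--374.

\bibitem[PZZ]{PZZ} F. Peng, Y. R.-Y. Zhang, Y. Zhou. {\it Regularity from
$p$-harmonic potentials to $\infty$-harmonic potentials in convex rings},
arXiv:2310.08093. (Published in 2025; our references are to the arXiv version.)

\bibitem[S]{S} O. Savin. {\it $C^1$ regularity for infinity harmonic functions in
two dimensions}, Archive for Rational Mechanics and Analysis \textbf{176}, 2005,
pp. 351--361.

\bibitem[SWY]{SWY} O. Savin, C. Wang, Y. Yu. {\it Asymptotic behavior of infinity
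harmonic functions near an isolated singularity}, International Mathematics
Research Notices 2008, rnm163.
}
\end{thebibliography}
\end{document}
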